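\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\low}{{\rm BMO}_{\rm low}}
\newcommand{\Rz}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\jj}{{\mathbf j}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Garnett--Jones theorem on product BMO spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ belong to the Chang--Fefferman space $\BMO(\R^{n_1}\times\cdots\times\R^{n_m})$, and let $b^R$ be its mixed oscillation on a rectangle $R$. Denote by $\e(b)$ the infimum of the numbers $\e$ for which
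$$
\sup_R\frac{|\{x\in R:|b^R(x)|>\la\}|}{|R|}\le e^{-(\la/\e)^{1/m}}\qquad\text{for large }\la .
$$
We prove that $\e(b)$ is comparable to the least possible size of the top order coefficients in a Fefferman--Stein decomposition of $b$. This is the distance from $b$ to the sums of functions that are bounded in one variable and of product BMO in the others. The case $m=1$ is the theorem of Garnett and Jones. As an application we show that, modulo the same subspace, the Chang--Fefferman norm is equivalent to the mean oscillation over rectangles. Thus Carleson's counterexample concerns only lower order terms. The main new step is a local tensor product structure for multi-parameter martingales that are nearly singular in each variable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1. Background.}
By the John--Nirenberg inequality \cite{JN}, for each $b\in\BMO(\R^n)$ there is $\e>0$ such that
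\begin{equation}\label{e1.1}
\sup_Q\frac{|\{x\in Q:|b(x)-b_Q|>\la\}|}{|Q|}\le e^{-\la/\e}\qquad\text{for large }\la .
\end{equation}
By the theorem of Fefferman and Stein \cite{FS}, one can also write $b=g_0+\sum_{j=1}^n\Rz_jg_j$, where the $g_j$ are bounded and the $\Rz_j$ are the Riesz transforms. Garnett and Jones \cite{GJ1} found the quantitative link between these facts. If $\e(b)$ is the infimum of the constants in \eqref{e1.1}, then
\begin{equation}\label{e1.2}
\e(b)\sim\dist(b,L^\infty)\sim\inf\ \max_{1\le j\le n}\|g_j\|_\infty ,
\end{equation}
where the infimum is over all such decompositions. This is the real variable form of the Helson--Szeg\"o theorem. Other proofs are in \cite{GJ2,U,V}. Chen, Duong, Li, Song and Yan \cite{CDLSY} extended the distance formula to the spaces $\BMO_L$ of self-adjoint operators with Gaussian heat kernel bounds. Nielsen and \v Siki\'c \cite{NS} recently obtained it for the basis of rectangles, that is, for the space defined by the oscillation $b-b_R$ and often called little bmo.

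On a product domain the dual of $H^1$ is a much larger space, described by Chang and R.~Fefferman \cite{CF1,CF2}. It has a John--Nirenberg inequality and a Fefferman--Stein decomposition, so the two ends of \eqref{e1.2} still make sense. As far as we know, no analogue of \eqref{e1.2} has been proved for it. There are three obstacles. Stopping times are not available in several parameters. The space is not stable under truncation, and its elements need not be exponentially integrable, so factorization of weights does not apply. Finally, Carleson's counterexample \cite{C,F} shows that the norm cannot be estimated by testing on rectangles.

\medskip
\noindent{\bf 1.2. Main results.}
Let $X=\R^{n_1}\times\cdots\times\R^{n_m}$, $m\ge1$. Functions are real valued. A \emph{rectangle} is a product $R=Q_1\times\cdots\times Q_m$ of cubes. If $E_{Q_i}$ is the average over $Q_i$ in the variable $x_i$, the mixed oscillation of $b$ on $R$ is
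$$
b^R=(I-E_{Q_1})\cdots(I-E_{Q_m})b .
$$
Let $L^2_0(R)$ consist of the $L^2$ functions supported in $R$ with integral zero in each variable $x_i$.

Let $\Rz^{(i)}_j$, $1\le j\le n_i$, be the Riesz transforms in $x_i$, and let $\Rz^{(i)}_0=I$. For $\jj=(j_1,\dots,j_m)$ put $\Rz_\jj=\Rz^{(1)}_{j_1}\cdots\Rz^{(m)}_{j_m}$. We give the product Hardy space $H^1(X)$ the norm
$$
\|f\|_{H^1}=\sum_\jj\|\Rz_\jj f\|_1 ,
$$
which is equivalent to its square function norm (see \cite{GS,CF2,LPPW}). The union of the spaces $L^2_0(R)$ is dense in $H^1(X)$. The space $\BMO(X)$ is the dual of $H^1(X)$, with the dual norm. Its elements are represented by functions $b\in L^2_{\rm loc}$, acting on each $L^2_0(R)$ by integration. By the Hahn--Banach theorem,
\begin{equation}\label{FS}
b=\sum_\jj\Rz_\jj g_\jj,\qquad g_\jj\in L^\infty(X),
\end{equation}
as functionals on $H^1(X)$, and $\|b\|_{\BMO}$ is the least possible value of $\max_\jj\|g_\jj\|_\infty$.

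Call $\jj$ \emph{full} if none of its entries is zero. Let $\low$ be the subspace of those $b$ that have a representation \eqref{FS} without full terms. Its elements are the sums $b_1+\dots+b_m$ in which $b_i$ is in product BMO of the variables other than $x_i$, uniformly in $x_i$. For $m=1$ it is $L^\infty$. Clearly
\begin{equation}\label{dist}
\dist(b,\low)=\inf\Big\{\max_{\jj\ \rm full}\|g_\jj\|_\infty:\ \eqref{FS}\text{ holds}\Big\}.
\end{equation}

The John--Nirenberg inequality on rectangles has the form
\begin{equation}\label{JN}
\sup_R\frac{|\{x\in R:|b^R(x)|>\la\}|}{|R|}\le e^{-(\la/\e)^{1/m}},\qquad\la\ge\la_0 .
\end{equation}
Let $\e(b)$ be the infimum of the $\e>0$ for which \eqref{JN} holds with some $\la_0$. Our first result determines what this constant measures.

\begin{theorem}\label{th1}
There are $c_1,c_2>0$, depending only on $n_1,\dots,n_m$, such that for every $b\in\BMO(X)$,
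\begin{equation}\label{main}
c_1\,\e(b)\le\dist(b,\low)\le c_2\,\e(b).
\end{equation}
\end{theorem}

For $m=1$ this is \eqref{e1.2}. On $\R\times\R$, with the Hilbert transforms $H_1,H_2$, it says that
$$
\e(b)\sim\inf\big\{\|g_3\|_\infty:\ b=g_0+H_1g_1+H_2g_2+H_1H_2g_3,\ \ g_0,\dots,g_3\in L^\infty\big\}.
$$

The Chang--Fefferman description of the norm requires all open sets, whereas $\e(b)$ involves only rectangles. Our second result takes this further. Put
$$
[b]_p=\sup_R\Big(\frac1{|R|}\int_R|b^R|^p\Big)^{1/p},\qquad1\le p<\infty .
$$
For $m\ge2$, Carleson's example shows that $\|b\|_{\BMO}/[b]_1$ can be arbitrarily large.

\begin{theorem}\label{th2}
Every $b\in\BMO(X)$ has a representation \eqref{FS} with $\|g_\jj\|_\infty\le C[b]_1$ for all full $\jj$. Consequently $\e(b)\le C[b]_1$, and
\begin{equation}\label{rect}
\inf_{g\in\low}\|b-g\|_{\BMO}\sim\inf_{g\in\low}[b-g]_1 .
\end{equation}
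The constants depend only on $n_1,\dots,n_m$.
\end{theorem}

\medskip
\noindent{\bf 1.3. Comments on the results and the method.}
When $m\ge2$, the subspace $\low$ in Theorem~\ref{th1} cannot be replaced by $L^\infty$. The examples in Section~7 show that changing the exponent in \eqref{JN} does not help. We do not obtain a formula for the distance to $L^\infty$ itself.

The first inequality in \eqref{main} is easy. For the second we argue by duality, in place of the stopping time constructions of \cite{GJ1,GJ2,CDLSY}. Suppose that the norm of $b$ cannot be lowered appreciably by subtracting an element of $\low$. Then $b$ is almost normed by functions $f$ whose $(m-1)$-parameter Hardy norms are negligible compared with $\|f\|_{H^1}$. In the dyadic setting we show the following.
\begin{enumerate}
\item In each variable, $f$ generates a Hilbert space valued martingale whose typical path stays close to a ray and ends close to the origin.
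\item The $m$ conditions of this kind force $f$, on a suitable rectangle, to be close to a product of $m$ positive martingales of one variable.
\item Stopping each factor at height $2^N$ gives a test function of bounded $L^1$ norm whose pairing with $b$ has size $N^m\|b\|_{\BMO}$. By \eqref{JN}, this requires $\|b\|_{\BMO}\le C\e(b)$.
\end{enumerate}
Step (1) rests on near equality in the triangle inequality along a martingale. That idea appears, for other purposes, in Janson \cite{Ja} and in Ayoush, Stolyarov and Wojciechowski \cite{ASW}. To pass from the dyadic to the continuous setting we average over lattices, as in \cite{GJ2,CDLSY}. The multi-parameter averaging theorem is due to Pipher and Ward \cite{PW} and Treil \cite{T}.

Section~2 contains the easy estimates and the facts on random lattices. Theorem~\ref{th1} is proved in Sections~3, 4 and~5, and Theorem~\ref{th2} in Section~6. Section~7 gives examples and questions.

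\section{Rectangle atoms and random dyadic lattices}

Constants $c,C$ depend only on $n_1,\dots,n_m$ unless we say otherwise. The following estimate is standard. We need its dependence on $p$.

\begin{lemma}\label{atom}
Let $a\in L^2_0(R)$, $p\ge2$ and $q=p/(p-1)$. If $\jj$ has $k$ nonzero entries, then $\|\Rz_\jj a\|_1\le Cp^k|R|^{1/p}\|a\|_q$.
\end{lemma}

\begin{proof}
Let $Q_i$ have center $z_i$ and side $\ell_i$, and put $w_i(x_i)=(1+|x_i-z_i|/\ell_i)^{-n_i-1}$. Let $u$ be supported in $Q_i$ with integral zero, and let $\Rz$ be a Riesz transform on $\R^{n_i}$. Then $\|\Rz u\|_q\le Cp\|u\|_q$, and $|\Rz u|\le Cw_i|Q_i|^{-1/q}\|u\|_q$ outside a fixed dilate of $Q_i$. Hence
$$
\int|\Rz u|^qw_i^{1-q}\le(Cp)^q\int|u|^q .
$$
The identity operator satisfies the same bound without the factor $p$. We apply these bounds one variable at a time. With $w=w_1\cdots w_m$ this gives $\int|\Rz_\jj a|^qw^{1-q}\le(Cp^k)^q\|a\|_q^q$. Since $\int w\le C|R|$, H\"older's inequality finishes the proof.
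\end{proof}

For $\phi\in L^2(R)$ we have $\int_Rb^R\phi=\int_Rb\,\phi^R$ and $\|\phi^R\|_{L^q(R)}\le2^m\|\phi\|_{L^q(R)}$. By Lemma~\ref{atom}, any representation \eqref{FS} therefore gives
\begin{equation}\label{e2.1}
[b]_p\le Cp^m\max_{\jj\ \rm full}\|g_\jj\|_\infty+Cp^{m-1}\max_\jj\|g_\jj\|_\infty,\qquad p\ge2 .
\end{equation}
If $[b]_p\le Ap^m$ for large $p$, then Chebyshev's inequality with $p=(\la/(eA))^{1/m}$ gives $\e(b)\le eA$. Together with \eqref{e2.1} and \eqref{dist}, this proves the first inequality in \eqref{main}.

For the second inequality we use only the following test functions. Let $N$ be a positive integer. An \emph{$N$-test function} on $R=Q_1\times\dots\times Q_m$ is a product $|R|^{-1}a_1(x_1)\cdots a_m(x_m)$, where $a_i$ is supported in $Q_i$ and
\begin{equation}\label{test}
\int a_i=0,\qquad\int|a_i|\le|Q_i|,\qquad|a_i|\le2^N .
\end{equation}
Let $T_N(b)$ be the supremum of $|\int ba|$ over all $N$-test functions $a$ on all rectangles.

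For $N\ge2$, the normalized $L^{N/(N-1)}(Q_i)$ norm of $a_i$ is at most $2$. Hence \eqref{JN} implies
\begin{equation}\label{e2.3}
T_N(b)\le2^m[b]_N\le2^m\big(\la_0+\e\,\Gamma(mN+1)^{1/N}\big)\le2^m\big(\la_0+\e(mN)^m\big).
\end{equation}

Now let $\D$ be a product of dyadic lattices in the spaces $\R^{n_i}$. Let $\Delta^i_s$ be the martingale difference of generation $s$ in the variable $x_i$, and put
$$
S_\D f=\Big(\sum_{s_1,\dots,s_m}|\Delta^1_{s_1}\cdots\Delta^m_{s_m}f|^2\Big)^{1/2}.
$$
We write $S^{(i)}_\D f$ for the same expression with $\Delta^i_{s_i}$ and the sum over $s_i$ omitted. For $m=1$ it is $|f|$. Let $\D(\omega)$ be the product of independent standard random dyadic lattices. Almost surely, every bounded set lies in a rectangle of $\D(\omega)$. We use the following two inequalities, proved for any number of parameters by Treil \cite{T}:
\begin{equation}\label{treil}
\|f\|_{H^1}\le C\|S_\D f\|_1\quad\text{for every }\D,\qquad\qquad
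\E_\omega\|S_{\D(\omega)}f\|_1\le C\|f\|_{H^1}.
\end{equation}
We need the first only for finite Haar sums. Earlier cases are in \cite{D2,GJ2,PW}.

\section{Proof of Theorem~\ref{th1}: step one}

In this section $(F_s)_{s\ge0}$ is a dyadic martingale on $[0,1)$ with values in a real Hilbert space. We assume that $F_0=0$ and that $F_s=F_\infty$ for large $s$. Put
$$
\Delta F_s=F_s-F_{s-1},\qquad S_s=\Big(\sum_{k\le s}|\Delta F_k|^2\Big)^{1/2},\qquad S=S_\infty,\qquad F^*=\sup_s|F_s| .
$$
The two halves of a dyadic interval carry opposite increments, so $|\Delta F_{s+1}|$ and $S_{s+1}$ are known at time $s$. We use Davis' inequality $\E F^*\sim\E S$, which holds in Hilbert space with absolute constants \cite{D1,P}. In this section and the next, $\la$ runs over the integer powers of $2$.

\begin{definition}
The martingale is \emph{$\delta$-straight} at a point if there is a unit vector $e$ such that, at that point,
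$$
|F_\infty|\le\delta S,\qquad\sup_s\dist(F_s,\R_+e)\le\delta S,\qquad
\sum_s\dist(\Delta F_s,\R e)^2\le\delta^2S^2 .
$$
\end{definition}

\begin{lemma}\label{straight}
Let $0<\delta<1$, and let $B$ be the set where $F$ is not $\delta$-straight. Then
$$
\int_BS\le\delta\,\E S+C_\delta\,\E|F_\infty| .
$$
\end{lemma}

\begin{proof}
For $t>0$ define the stopping time $\tau(t)=\inf\{s\ge0:|F_s|+2S_{s+1}>t\}$. Then $|F_s|+S_s\le t$ for $s\le\tau(t)$. The function $\phi(t)=\E|F_{\tau(t)}|$ is nondecreasing and at most $\E|F_\infty|$.

Let $L=2^l\ge2/\delta$. Fix $\la$, and put $\sigma=\tau(\la/L)$ and $\tau=\tau(L\la)$. Let $e=F_\sigma/|F_\sigma|$, or a fixed unit vector where $F_\sigma=0$. For every vector $z$,
$$
\dist(z,\R_+e)^2\le\big|z-|z|e\big|^2=2|z|\big(|z|-\langle z,e\rangle\big).
$$
Since $e$ is known at time $\sigma$, we have $\E\langle F_\tau,e\rangle=\E|F_\sigma|$. Therefore
$$
\E\dist(F_\tau,\R_+e)^2\le2L\la\big(\phi(L\la)-\phi(\la/L)\big).
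$$
From time $\sigma$ on, $\dist(F_s,\R_+e)$ is a submartingale, and the component of $F_s$ orthogonal to $e$ is a martingale that starts from $0$. Set
$$
Z_\la=\sup_{\sigma\le s\le\tau}\dist(F_s,\R_+e)^2+\sum_{\sigma<s\le\tau}\dist(\Delta F_s,\R e)^2 .
$$
Doob's inequality and orthogonality give $\E Z_\la\le10L\la(\phi(L\la)-\phi(\la/L))$.

Up to time $\sigma$ we have $|F_s|+S_s\le\delta\la/2$. So a point of $B$ with $\la<S\le2\la$ satisfies at least one of the conditions
$$
|F_\infty|>\delta S,\qquad\tau<\infty,\qquad Z_\la>\delta^2\la^2/2 .
$$
The second implies $F^*+2S>L\la$. Summing over $\la$, we get
\begin{align*}
\int_BS&\le\frac{\E|F_\infty|}{\delta}+\sum_\la2\la\,\PP(F^*+2S>L\la)
+\frac{40L}{\delta^2}\sum_\la\big(\phi(L\la)-\phi(\la/L)\big)\\
&\le\frac CL\,\E S+\Big(\frac1\delta+\frac{80Ll}{\delta^2}\Big)\E|F_\infty| .
\end{align*}
Now take $L\ge C/\delta$.
\end{proof}

The next lemma finds a time at which the martingale and its past square function are both large. It is a good-$\la$ estimate in the manner of Burkholder and Gundy \cite{BG}.

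\begin{lemma}\label{alive}
Let $0<\kappa<1$. Let $W$ be the set where no index $r$ satisfies both $|F_r|\ge\kappa S$ and $S_r\ge\kappa^3S$. Then $\int_WS\le C\kappa\,\E S$.
\end{lemma}

\begin{proof}
For $u,v>0$ we have
\begin{align*}
\PP(S>u,\ F^*\le v)&\le9u^{-2}\,\E\min(F^*,v)^2,\\
\PP(|F_r|>u\text{ and }S_r\le v\text{ for some }r)&\le u^{-2}\,\E\min(S,v)^2 .
\end{align*}
For the first, let $\sigma$ be the first $s$ with $|F_s|>v$ or $|\Delta F_{s+1}|>2v$. Then $|F_\sigma|\le3\min(F^*,v)$, $\E S_\sigma^2=\E|F_\sigma|^2$, and $\sigma=\infty$ where $F^*\le v$. For the second, stop at the first $s$ with $S_{s+1}>v$ and use Doob's inequality.

At a point of $W$ with $\la<S\le2\la$, either $F^*\le2\kappa\la$, or some $r$ has $|F_r|>2\kappa\la$ and $S_r\le2\kappa^3\la$. Since $\sum_\la\la^{-1}\min(y,t\la)^2\le Cty$ for $y,t>0$, the two estimates give
$$
\int_WS\le C\kappa\,\E F^*+C\kappa^{-2}\kappa^3\,\E S\le C\kappa\,\E S .\qedhere
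$$
\end{proof}

\section{Proof of Theorem~\ref{th1}: step two}

We now work on $U=[0,1)^m$ with the standard dyadic filtration in each variable. In this section $c$, $C$ and the constants in $O(\cdot)$ depend only on $m$.

Let $\mathcal P$ be the space of dyadic step functions on $U$ with integral zero in each variable. For $f\in\mathcal P$ put
$$
Df(x)=\big(\Delta^1_{s_1}\cdots\Delta^m_{s_m}f(x)\big)_{s_1,\dots,s_m\ge1}\in\ell^2\otimes\cdots\otimes\ell^2,\qquad Sf=|Df| ,
$$
where the tensor product carries its Hilbert norm. Summing the entries of $Df$ over $s_i\le s$ gives a vector $F^i_s$ in the tensor product of the other $m-1$ factors. When the other variables are frozen, $(F^i_s)_{s\ge0}$ is a martingale in $x_i$ of the kind considered in Section~3. Its square function is $Sf$ for every $i$. Put
$$
\nu(f)=\sum_{i=1}^m\int_U|F^i_\infty| .
$$
Note that $|F^i_\infty|$ is the square function of $f$ in the variables other than $x_i$.

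For a linear functional $\beta$ on $\mathcal P$, let $\|\beta\|=\sup\{\beta(f):\|Sf\|_1\le1\}$. Let $T_N(\beta)$ be the supremum of $|\beta(a)|$ over the $N$-test functions $a\in\mathcal P$ on dyadic rectangles. If $a_i$ satisfies \eqref{test} on a dyadic interval $I_i$, then Doob's weak type inequality and Davis' inequality give
\begin{equation}\label{e4.1}
\|Sa_i\|_1\le CN|I_i| .
\end{equation}

The main step of the proof is the following gain of a fixed factor.

\begin{proposition}\label{gain}
There are $\eta\in(0,1)$, $c_0>0$ and $N_0$, depending only on $m$, with the following property. For each $N\ge N_0$ there is $\Lambda_N$, depending only on $m$ and $N$, such that $\|\beta\|\le1$ and $T_N(\beta)\le c_0N^m$ imply
\begin{equation}\label{e4.2}
\beta(f)\le(1-\eta)\|Sf\|_1+\Lambda_N\,\nu(f),\qquad f\in\mathcal P .
\end{equation}
\end{proposition}

The proof uses two more small parameters, $\gamma$ and $\delta$. First $\gamma$, $\eta$ and $N_0$ are chosen, in this order, depending only on $m$. Then, for given $N\ge N_0$, we take $\delta$ small, and finally $\Lambda_N$ large. We put
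$$
K=2^N,\qquad L=\delta^{-1/(2m+6)} .
$$

Assume that $\|\beta\|\le1$ and that \eqref{e4.2} fails for some $f$ with $\|Sf\|_1=1$. We shall show that $T_N(\beta)>c_0N^m$. Since $\beta(f)\le1$, we have $\nu(f)\le1/\Lambda_N$ and $\beta(f)>1-\eta$. By the Hahn--Banach theorem there is a tensor valued function $\xi$ with $|\xi|\le1$ and $\beta(g)=\int_U\langle\xi,Dg\rangle$ for $g\in\mathcal P$. Put
$$
\psi=Sf-\langle\xi,Df\rangle,\qquad G=Sf+\sum_{i=1}^m\sup_s|F^i_s| .
$$
Then $0\le\psi\le2Sf$ and $\int\psi\le\eta$. By Davis' inequality, $\int G\le C$.

We first choose a rectangle. If $R=I_1\times\dots\times I_m$ is dyadic and $|I_i|=2^{-r_i}$, let $\Pi_i$ be the projection of the $i$-th factor $\ell^2$ onto the indices $s_i\le r_i$. The tensors
$$
Y=\Pi_1\cdots\Pi_mDf,\qquad v_i=\Big(\prod_{j\ne i}\Pi_j\Big)F^i_{r_i}
$$
are constant on $R$.

\begin{lemma}\label{select}
After $f$ is multiplied by a positive constant, and $\psi$ and $G$ with it, there are a dyadic rectangle $R$ and a set $R'\subset R$ such that:
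\begin{itemize}
\item[(a)] $c\le|Y|\le C$ and $c\le|v_i|\le C$ for all $i$;
\item[(b)] $|R\setminus R'|\le L^{-1/4}|R|$, and on $R'$ every $F^i$ is $\delta$-straight and $G\le L$;
\item[(c)] $\int_{R\cap\{\psi\le K^{2m}\}}\psi\le(\gamma N^m+1)|R|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be the set where some $F^i$ is not $\delta$-straight. By Lemma~\ref{straight} and Fubini's theorem, $\int_BSf\le(m+1)\delta$ if $\Lambda_N$ is large. Let $W$ be the union of $\{\kappa G>Sf\}$ and the exceptional sets of Lemma~\ref{alive} for $F^1,\dots,F^m$. Fix $\kappa=\kappa(m)$ so that $\int_WSf\le1/2$.

Let $M$ be the maximal operator over dyadic rectangles. Define
\begin{gather*}
B_\la=\big(B\cap\{Sf>\la/L\}\big)\cup\{G>L\la\},\qquad
\psi_\la=\psi\,\chi_{\{\la<\psi\le K^{2m}\la\}},\\
E_\la=\{M\chi_{B_\la}>L^{-1/4}\}\cup\{M\psi_\la>\gamma N^m\la\}.
\end{gather*}
We have $\sum_\la\la|B_\la|\le CL\delta+C/L\le C/L$. As $M$ is bounded on $L^2$,
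$$
\sum_\la\la\,|\{M\chi_{B_\la}>L^{-1/4}\}|\le CL^{-1/2}.
$$
Let $q=N/(N-1)$. Doob's weak type inequality in one variable and his $L^q$ inequality in the others give $|\{Mg>t\}|\le(N^{m-1}/t)^q\|g\|_q^q$. We may assume that $\gamma N\ge1$ and $N\ge2$. Since $K^{2m(q-1)}\le2^{4m}$,
$$
\la\,|\{M\psi_\la>\gamma N^m\la\}|\le\la\,(\gamma N\la)^{-q}(K^{2m}\la)^{q-1}\int\psi_\la\le\frac{C}{\gamma N}\int\psi_\la .
$$
Also $\sum_\la\psi_\la\le2mN\psi$. Therefore
$$
\sum_\la\la|E_\la|\le CL^{-1/2}+C\eta/\gamma\le\tfrac18 ,
$$
provided that $\eta$ is a small multiple of $\gamma$ and $\delta$ is small. It is essential here that $\eta$ does not depend on $N$.

The integral of $Sf$ over the union of $B$, $W$ and the sets $E_\la\cap\{\la<Sf\le2\la\}$ is thus less than $1$. So there are $\la$ and $x^0\notin B\cup W\cup E_\la$ with $\la<Sf(x^0)\le2\la$. Dividing $f$ by $\la$, we may take $\la=1$. Since $x^0\notin W$, there are indices $r_i$ such that, at $x^0$,
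$$
|F^i_{r_i}|\ge\kappa Sf,\qquad|\Pi_iDf|\ge\kappa^3Sf .
$$
Let $R$ be the dyadic rectangle that contains $x^0$ and has $|I_i|=2^{-r_i}$.

We check (a) at $x^0$. The upper bounds follow from $G(x^0)\le2/\kappa$. Straightness of $F^i$ gives $Df=u_i\otimes e_i+O(\delta)$, where $u_i$ lies in the $i$-th factor, $|u_i|\le Sf\le2$, and $e_i$ is a unit vector. Hence $|\Pi_iu_i|\ge\kappa^3|u_i|-O(\delta)$. If $V$ is any product of projections $\Pi_j$ with $j\ne i$, then
$$
|\Pi_iVDf|\ge|\Pi_iu_i|\,|Ve_i|-O(\delta)\ge\kappa^3|VDf|-O(\delta).
$$
Applying this $m$ times gives $|Y|\ge\kappa^{3m}-O(\delta)\ge c$. Now take $V=\prod_{j\ne i}\Pi_j$. Then $|Y|\le2|Ve_i|+O(\delta)$, so $|Ve_i|\ge c$. Moreover $F^i_{r_i}=\alpha e_i+O(\delta)$ with $\alpha\ge\kappa-O(\delta)$. Hence $|v_i|\ge c$.

On all of $R$ we have $Sf\ge|Y|>1/L$. Thus (b), with $R'=R\setminus B_1$, and (c) both follow from $x^0\notin E_1$.
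\end{proof}

Next we separate the variables. On $R$ define
$$
w_i=\frac{v_i}{|v_i|^2},\qquad\rho^i_s=\langle F^i_s,w_i\rangle,\qquad
d_i=(\rho^i_s-\rho^i_{s-1})_{s\ge1}\in\ell^2,\qquad p_i=\Pi_id_i .
$$
The vector $w_i$ is supported on the indices with $s_j\le r_j$ for $j\ne i$. So, on $R$, the function $\rho^i_s$ \emph{depends only on $x_i$}. For $s\ge r_i$ it is a real martingale on $I_i$, and $\rho^i_{r_i}=1$. The vector $p_i$ is constant on $R$.

\begin{lemma}\label{factor}
We have $c\le|p_i|\le C$. There is a constant $\theta$ with $c\le|\theta|\le C$ such that, on $R'$,
\begin{gather}
|Df-\theta\,d_1\otimes\cdots\otimes d_m|\le C\delta^{1/2},\label{e4.3}\\
\inf_s\rho^i_s\ge-C\delta^{1/2},\qquad|\rho^i_\infty|\le C\delta^{1/2}.\label{e4.4}
\end{gather}
\end{lemma}

\begin{proof}
Fix $i$ and a point of $R'$, and omit the index $i$ for the moment. By straightness, $F_s=\alpha_se+O(\delta L)$ with $0\le\alpha_s\le L$. Since $|F_r|\ge|v|\ge c$, we have $\alpha_r\ge c$. Hence
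$$
F_s=\frac{\alpha_s}{\alpha_r}F_r+O(\delta L^2),\qquad\rho_s=\frac{\alpha_s}{\alpha_r}+O(\delta L^2).
$$
Also $|\rho_\infty|\le C\delta L$. This proves \eqref{e4.4}.

The operator $\Theta z=z-\langle z,w\rangle F_r$ has norm at most $CL$ and annihilates $F_r$. So $|\Theta e|\le C\delta L^2$. Splitting $\Delta F_s$ into its components along $e$ and orthogonal to $e$, we get $(\sum_s|\Theta\Delta F_s|^2)^{1/2}\le C\delta L^3$. In other words,
\begin{equation}\label{e4.5}
Df=d_i\otimes F^i_{r_i}+O(\delta L^3),
\end{equation}
with $d_i$ in the $i$-th factor. Applying $\Pi_1\cdots\Pi_m$ gives $Y=p_i\otimes v_i+O(\delta L^3)$. Thus $c\le|p_i|\le C$.

Let $P_i$ act on the $i$-th factor by $P_iz=|p_i|^{-2}\langle z,p_i\rangle d_i$. Then $P_id_i=d_i$. Since $|d_i|\le CSf$, we also have $\|P_i\|\le CL$. By \eqref{e4.5}, $|(I-P_i)Df|\le C\delta L^4$. Therefore
$$
|Df-P_1\cdots P_mDf|\le\sum_i|P_1\cdots P_{i-1}(I-P_i)Df|\le C\delta L^{m+3}=C\delta^{1/2}.
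$$
Now $P_1\cdots P_mDf=\theta\,d_1\otimes\dots\otimes d_m$, where
$$
\theta=\frac{\langle Y,p_1\otimes\dots\otimes p_m\rangle}{|p_1|^2\cdots|p_m|^2}
$$
is constant on $R$. This is \eqref{e4.3}. Projecting once more gives $Y=\theta\,p_1\otimes\dots\otimes p_m+O(\delta^{1/2})$, and the bounds for $\theta$ follow.
\end{proof}

We now stop the factors. In the rest of this section $\PP$ and $\E$ refer to the normalized measure on $I_i$ or on $R$.

\begin{lemma}\label{stop}
For each $i$ there are a dyadic step function $a_i$, supported in $I_i$, and a set $J_i\subset I_i$ such that:
\begin{itemize}
\item[(a)] $\E a_i=0$, $\E|a_i|\le3$ and $|a_i|\le2K$;
\item[(b)] $cN\le\E Sa_i\le CN$ and $\E(\chi_{I_i\setminus J_i}Sa_i)\le C$;
\item[(c)] on $J_i$ we have $d_i=p_i+Da_i$ and $Sa_i\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
Omit the index $i$. Let $Z\subset I$ be the set where $\inf_s\rho_s<-1/K$ or $|\rho_\infty|>1/K$. For small $\delta$, \eqref{e4.4} shows that no point of $R'$ has its $i$-th coordinate in $Z$. Hence $\PP(Z)\le L^{-1/4}\le K^{-2}$.

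Let $\tau$ be the first $s\ge r$ at which
$$
\rho_s>K\qquad\text{or}\qquad\rho_s-|\rho_{s+1}-\rho_s|<-1/K .
$$
This is a stopping time, and $-1/K\le\rho_s\le2K+1/K$ for $r\le s\le\tau$. If an interval is stopped for the second reason, one of its halves lies in $Z$. So these intervals have total probability at most $2K^{-2}$. Put $\mu=\rho_\tau$ and $a=(\mu-1)\chi_I$. Then $\E\mu=1$ and $\E|\mu|\le1+2/K$. This gives (a). The bound $\E Sa\le CN$ follows from \eqref{e4.1}.

On $\{\mu\le K\}$ we have $\mu\le1/K$, except on a set of probability at most $3K^{-2}$. So $\E(\mu\chi_{\{\mu>K\}})\ge1-4/K$. For $1\le t\le K$ let $\Omega_t=\{\sup_{r\le s\le\tau}\rho_s>t\}$. This set contains $\{\mu>K\}$. At its first passage above $t$ the stopped martingale is at most $2t+1/K\le3t$. By optional stopping,
$$
3t\,\PP(\Omega_t)\ge\E(\mu\chi_{\Omega_t})\ge1-5/K\ge\tfrac12 .
$$
Integrating over $1\le t\le K$ and using Davis' inequality, we get $\E Sa\ge cN$ if $N_0$ is large.

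Finally, let $J=\{\tau=\infty,\ Sa\le K\}$. Then (c) holds. We have $\E(Sa)^2=\E a^2\le6K$ and $\PP(\tau<\infty)\le C/K$, so $\PP(I\setminus J)\le C/K$. The Cauchy--Schwarz inequality gives the last part of (b).
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{gain}]
Let $a=a_1(x_1)\cdots a_m(x_m)$. Then $Da=Da_1\otimes\dots\otimes Da_m$ and $Sa=\prod_iSa_i$, and both vanish outside $R$. Put $R''=R'\cap(J_1\times\dots\times J_m)$. By Lemmas~\ref{select}(b) and~\ref{stop}, for small $\delta$,
\begin{equation}\label{e4.6}
\E(\chi_{R\setminus R''}Sa)\le CN^{m-1}+K^mL^{-1/4}\le CN^{m-1}.
\end{equation}
On $R''$, \eqref{e4.3} and Lemma~\ref{stop}(c) give
$$
|\theta^{-1}Df-Da|\le\zeta:=\prod_i(|p_i|+Sa_i)-\prod_iSa_i+C\delta^{1/2}.
$$
The factors depend on different variables, so $\E\zeta\le CN^{m-1}$. On $R''$ we obtain
$$
(\sgn\theta)\langle\xi,Da\rangle\ge|\theta|^{-1}(Sf-\psi)-\zeta\ge Sa-2\zeta-C\psi .
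$$
On the same set $\psi\le2Sf\le CK^m\le K^{2m}$, so Lemma~\ref{select}(c) applies. On $R\setminus R''$ we use $|\langle\xi,Da\rangle|\le Sa$ and \eqref{e4.6}. Altogether,
$$
\frac{|\beta(a)|}{|R|}\ge\E Sa-C\gamma N^m-CN^{m-1}\ge\Big(c-C\gamma-\frac CN\Big)N^m .
$$
Here $c$ and $C$ depend only on $m$. Choose $\gamma$ and $N_0$ so that the last bracket exceeds $c/2$. Since $3^{-m}|R|^{-1}a$ is an $N$-test function, we get $T_N(\beta)>c_0N^m$ with $c_0=3^{-m}c/2$.
\end{proof}

\section{Proof of Theorem~\ref{th1}: step three}

We first iterate Proposition~\ref{gain}, and then average over lattices.

\begin{proposition}\label{dyadic}
Let $\|\beta\|\le A$, and let $T_N(\beta)\le\e N^m$ for all $N\ge N_1$, where $\e>0$. Then
$$
|\beta(f)|\le\frac{2\e}{c_0}\|Sf\|_1+\Lambda\,\nu(f),\qquad f\in\mathcal P,
$$
where $\Lambda$ depends only on $m$, $A$, $\e$ and $N_1$.
\end{proposition}

\begin{proof}
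Suppose that $|\beta(f)|\le A'\|Sf\|_1+\Lambda'\nu(f)$ for all $f$, with $A'>2\e/c_0$. By the Hahn--Banach theorem, $\beta=\beta'+\beta''$ with $\|\beta'\|\le A'$ and $|\beta''|\le\Lambda'\nu$. By \eqref{e4.1}, every $N$-test function $a\in\mathcal P$ has $\nu(a)\le CN^{m-1}$. Hence
$$
T_N(\beta')\le\e N^m+C\Lambda'N^{m-1}\le c_0A'N^m
$$
for some $N\ge N_0$ that depends only on $m$, $N_1$ and $\Lambda'/\e$. Applying Proposition~\ref{gain} to $\beta'/A'$, we can replace $(A',\Lambda')$ by $((1-\eta)A',\Lambda'+A'\Lambda_N)$. Start from $(A,0)$. After a number of steps that depends only on $m$ and $A/\e$, the first entry is at most $2\e/c_0$.
\end{proof}

\begin{theorem}\label{cont}
Let $b\in\BMO(X)$ and $\e>0$. Suppose that $T_N(b)\le\e N^m$ for all $N\ge N_1$. Then $b$ has a representation \eqref{FS} with $\|g_\jj\|_\infty\le C\e$ for all full $\jj$. The other coefficients are bounded in terms of $\e$, $N_1$, $\|b\|_{\BMO}$ and the dimensions.
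\end{theorem}

\begin{proof}
Fix a product lattice $\D$ and a rectangle $R_0=Q_1\times\dots\times Q_m$ of $\D$. Bisect $Q_i$ repeatedly, taking its $n_i$ coordinate directions in cyclic order. The resulting filtration by boxes is isomorphic to the dyadic filtration of $[0,1)$, and every $n_i$-th generation consists of dyadic cubes. In this way we identify $R_0$, with normalized measure, and $U$.

We claim that, for $f\in\mathcal P$,
\begin{equation}\label{e5.1}
\int_{R_0}Sf\sim\int_{R_0}S_\D f,\qquad\int_{R_0}|F^i_\infty|\sim\int_{R_0}S^{(i)}_\D f .
\end{equation}
To see this, change the filtration in one variable at a time, and regard the differences in the other variables as a vector in Hilbert space. By Davis' inequality it suffices to compare the two maximal functions. The one over cubes is the smaller. Conversely, a box on which the average has norm greater than $t$ contains a dyadic cube with the same property and at least $2^{-n_i}$ of its measure. Applying this to the maximal such boxes compares the distribution functions, and \eqref{e5.1} follows.

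Define $\beta(f)=|R_0|^{-1}\int_{R_0}bf$ on $\mathcal P$. By \eqref{e5.1} and the first inequality in \eqref{treil}, $\|\beta\|\le C\|b\|_{\BMO}$. Let $n=\max n_i$. Each box lies in a cube of at most $2^n$ times its measure. Hence
$$
T_N(\beta)\le T_{N+n}(b)\le2^m\e N^m,\qquad N\ge\max(N_1,n).
$$
Proposition~\ref{dyadic} and \eqref{e5.1} give
\begin{equation}\label{e5.2}
\Big|\int bf\Big|\le C\e\|S_\D f\|_1+\Lambda\sum_{i=1}^m\|S_\D^{(i)}f\|_1 ,
\end{equation}
where $\Lambda$ is independent of $\D$ and $R_0$. Both sides are continuous on $L^2_0(R_0)$, so \eqref{e5.2} holds on that space.

Now let $f\in L^2_0(R)$ for an arbitrary rectangle $R$. Almost surely $R$ lies in a rectangle of $\D(\omega)$, and then \eqref{e5.2} holds with $\D=\D(\omega)$. Take expectations and use the second inequality in \eqref{treil}. For the $i$-th term of the sum, use it in $m-1$ parameters with $x_i$ fixed. We obtain
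$$
\Big|\int bf\Big|\le C\e\sum_{\jj\ \rm full}\|\Rz_\jj f\|_1+C(\e+\Lambda)\sum_{\jj\ \rm not\ full}\|\Rz_\jj f\|_1 .
$$
These $f$ are dense in $H^1(X)$, and $\Rz_\jj^*=\pm\Rz_\jj$. The Hahn--Banach theorem now gives the required $g_\jj$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
The first inequality was proved in Section~2. Let $\e>\e(b)$. By \eqref{e2.3}, $T_N(b)\le C\e N^m$ for large $N$. Theorem~\ref{cont} and \eqref{dist} give $\dist(b,\low)\le C\e$. Let $\e$ decrease to $\e(b)$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

The point is that the test functions in Theorem~\ref{cont} are products, so each factor can be decomposed separately.

Let $a_i$ satisfy \eqref{test}. For $0\le k\le N$, let $u_k$ be the good part of its Calder\'on--Zygmund decomposition in $Q_i$ at height $2^k$. Then $u_N=a_i$, $\int u_0=0$ and $|u_k|\le2^{n_i+k}$. The difference $u_{k+1}-u_k$ is supported on the cubes selected at height $2^k$ and has integral zero on each of them. These cubes have total measure at most $2^{-k}|Q_i|$. Therefore
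$$
\frac{a_i}{|Q_i|}=\sum_lt_l\,\phi_l,\qquad\sum_l|t_l|\le CN ,
$$
where each $\phi_l$ is supported in a cube $Q\subset Q_i$, has integral zero, and satisfies $|\phi_l|\le|Q|^{-1}$. The function $\sum_l|t_l\phi_l|$ is bounded, so we may integrate term by term.

If $\phi$ is a product of $m$ such atoms, one in each variable, and $R$ is the product of their cubes, then $|\int b\phi|=|\int_Rb^R\phi|\le[b]_1$. Hence
$$
T_N(b)\le CN^m[b]_1\qquad\text{for all }N .
$$
If $[b]_1=0$, then $b$ is the zero functional. Otherwise Theorem~\ref{cont} gives the stated representation. In particular $\dist(b,\low)\le C[b]_1$, and $\e(b)\le C[b]_1$ by Theorem~\ref{th1}.

Applying this to $b-g$ with $g\in\low$, we get $\dist(b,\low)\le C[b-g]_1$. On the other hand, $[b-g]_1\le[b-g]_2\le C\|b-g\|_{\BMO}$ by \eqref{e2.1}. This proves \eqref{rect}.\qed

\section{Further discussions}

1) The distance to $L^\infty$ is not governed by the decay of the distribution of $b^R$. On $\R\times\R$ consider
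$$
b_1(x,y)=\sgn(y)\log|x|,\qquad b_2(x,y)=\varphi(x)\varphi(y),\quad\text{where }\varphi(x)=\big|\log|x|\big|^{3/4}.
$$
We have $b_1\in\low$ and $[b_1]_p\le Cp$. The function
$$
\big(2^N\chi_{[0,2^{-N}]}(x)-\chi_{[0,1]}(x)\big)\sgn(y)\chi_{[-1,1]}(y)
$$
has $L^1$ norm at most $4$ and $H^1$ norm at most $CN$, and its pairing with $b_1$ is $-2N\log2$. Hence $\dist(b_1,L^\infty)>0$.

The function $b_2$ has much heavier tails, since $[b_2]_p\ge cp^{3/2}$. However, $(\varphi-t)_+$ is a Lipschitz function of $\log|x|$ with constant at most $t^{-1/3}$, so $\min(\varphi,t)\to\varphi$ in $\BMO(\R)$. By \eqref{FS}, $\|u\otimes v\|_{\BMO}\le\|u\|_{\BMO}\|v\|_{\BMO}$. It follows that $\dist(b_2,L^\infty)=0$.

\smallskip
2) These examples suggest that a formula for $\dist(b,L^\infty)$ must take into account the shape of the level sets. Let $M_s$ be the strong maximal operator. A natural candidate is the infimum of the $\e$ for which, with some $\la$,
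$$
\int_E|b^R|\le\la|E|+\e\int_RM_s\chi_E\qquad\text{for all rectangles $R$ and all }E\subset R .
$$
For $m=1$ this quantity is comparable to $\e(b)$. We do not know whether it is comparable to $\dist(b,L^\infty)$ when $m\ge2$.

\smallskip
3) Theorem~\ref{th1} and the theorem of \cite{CDLSY} extend \eqref{e1.2} in different directions. One may ask for a common extension to product BMO spaces associated with operators $L_1,\dots,L_m$ that satisfy only Gaussian upper bounds. Our approach would require a version of Lemma~\ref{straight} for the semigroups $e^{-tL_i}$.

\end{document}
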